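\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pw}{p_{\mathrm w}}

\begin{document}

\title[Hypersonic similarity for all similarity parameters]
{Hypersonic Similarity for Full Euler Flows over Lipschitz Wedges, Uniformly in the Similarity Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hypersonic similarity law for steady full Euler flows over two-dimensional Lipschitz wedges in the whole range $0\le K\le\infty$ of the similarity parameter, for every adiabatic exponent $\gamma>1$. The wedge slope and the incoming flow have small variation, but the leading shock may have any strength. The scaled Euler flow and the small-disturbance flow differ in $L^1$ by at most $Cx\tau^2$, where $\tau$ is the slenderness parameter, and so do their surface pressures. All constants depend on $\gamma$ alone, and the rate is optimal. For Lipschitz wedges, the estimate of the flow field was known for weak leading shocks, by a theorem of Chen, Kuang, Xiang, and Zhang. We also prove the Mach number independence principle for Lipschitz wedges, with the optimal rate $M_\infty^{-2}$, for all wedge angles below the limiting detachment angle $\arcsin(1/\gamma)$. Finally, we obtain global solutions and the similarity law for smooth, slowly turning wedges, whose slope may have large oscillation and infinite total variation.
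\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

This paper deals with the steady flow of a polytropic gas at a high Mach number $M_\infty$ over a Lipschitz wedge. Let $\theta$ be the inclination of the wedge to the stream. For thin wedges, the \emph{hypersonic similarity law} of Tsien \cite{Tsien} and Van Dyke \cite{VanDyke} asserts that the suitably scaled flow depends on $M_\infty$ and $\theta$ only through
\[
K=M_\infty\tan\theta,
\]
up to a small error. The law is used mainly when $K$ is of order one or larger, so that the leading shock is strong. As $K\to\infty$, the dependence on the Mach number should disappear altogether. This is the \emph{Mach number independence principle} of Oswatitsch \cite{Osw}. See \cite{Anderson,HP} for the physical background.

For potential flow, the similarity law was justified in \cite{KXZ1,KXZ2,CKXZ2}. For the full Euler system, Chen, Kuang, Xiang, and Zhang \cite{CKXZ} proved an $L^1$ error estimate of optimal order over Lipschitz wedges. They assume that the scaled slope at the vertex is small, as well as the variation of the slope. The whole flow then stays near the free stream, the leading shock is weak, and $K$ is small. Our main purpose is to remove this restriction, with constants that are uniform up to and including $K=\infty$.

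At a fixed finite Mach number, flows over Lipschitz wedges with a strong shock were constructed by Chen, Zhang, and Zhu \cite{CZZ}, and their $L^1$ stability is due to Chen and Li \cite{ChenLi}. See Hu and Kuang \cite{HuKuang} for the piston problem. These works treat a single system near a fixed upstream state with positive sound speed. A different limit, in which the shock layer collapses onto the body, leads to measure solutions \cite{QYZ}, and a similarity law for those is given in \cite{KLY}. Global flows with large variation of the boundary slope and a thin shock layer are known for potential flow \cite{HuQu} and for the isentropic piston problem \cite{HLZ}.

We now formulate the problem. Fix $\gamma>1$. Denoting the physical variables by bars, we set
\begin{equation}\label{scaling}
\bar x=x,\quad \bar y=\tau y,\quad \bar\rho=\rho_\infty\rho,\quad
\bar u=u_\infty(1+\tau^2u),\quad \bar v=u_\infty\tau v,\quad \bar p=\rho_\infty u_\infty^2\tau^2p .
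\end{equation}
Write $U=(\rho,u,v,p)$ and
\[
\mu=\tau^2,\qquad w=\frac{v}{1+\mu u},\qquad B=u+\frac{\mu u^2+v^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\]
The steady Euler equations become
\begin{equation}\label{euler}
\partial_x\mathcal W+\partial_y\mathcal F=0,\qquad
\begin{cases}
\mathcal W=\rho(1+\mu u)\,(1,u,v,B)+(0,p,0,0),\\
\mathcal F=\rho v\,(1,u,v,B)+(0,0,p,0).
\end{cases}
\end{equation}
For $\tau=0$ these are the hypersonic small-disturbance equations. The gas occupies $\Omega=\{x>0,\ y>g(x)\}$, where $g$ is Lipschitz and $g(0)=0$. The scaled upstream sound speed is $c=1/(\tau M_\infty)$, and we impose
\begin{equation}\label{data}
U(0,y)=D_cU_0(y),\qquad w(x,g(x))=g'(x),\qquad D_c=\diag(1,c^2,c,c^2).
\end{equation}
The uniform stream corresponds to $U_0=\underline U:=(1,0,0,1/\gamma)$. We write $\pw(x)$ for the trace of $p$ on the wall.

\begin{definition}
An \emph{entropy solution} is a function $U\in L^\infty(\Omega)\cap BV_{\rm loc}(\Omega)$, with $\inf\rho>0$, $\inf(1+\mu u)>0$, and $p\ge0$, that satisfies \eqref{data} in the sense of traces, and satisfies \eqref{euler} and
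\[
\partial_x\big((1+\mu u)\,p\rho^{1-\gamma}\big)+\partial_y\big(v\,p\rho^{1-\gamma}\big)\ge0
\]
in the sense of distributions.
\end{definition}

The scale $\tau$ is at our disposal. We choose $\tau=\max\{\tan\theta,M_\infty^{-1}\}$. Then the scaled reference slope $b=\tau^{-1}\tan\theta$ and the number $c$ are
\[
b=\min\{1,K\},\qquad c=\min\{1,K^{-1}\}.
\]
We regard $\tau\ge0$ and $K\in[0,\infty]$ as independent parameters. With $\|f\|_{BV}=\sup|f|+\TV f$, our assumption is
\begin{equation}\tag{A}\label{A}
\|U_0-\underline U\|_{BV(\R_+)}+\|g'-b\|_{BV(\R_+)}\le\varepsilon .
\end{equation}

\begin{theorem}[Uniform hypersonic similarity]\label{T1}
There are $\varepsilon_0,\tau_0,C>0$, depending only on $\gamma$, such that the following holds for all $K\in[0,\infty]$, $\tau\in[0,\tau_0]$, $x>0$, and all data satisfying \eqref{A} with $0<\varepsilon\le\varepsilon_0$.
\begin{enumerate}
\item[(i)] The front tracking approximations defined in {\rm\S\S2} and {\rm4} have a unique limit $U=U^{\tau,K}$. It is a global entropy solution, and $\TV U(x,\cdot)\le C(b+\varepsilon)$. If $\tilde U$ corresponds to other data satisfying \eqref{A}, then
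\begin{multline*}
\|U(x,g(x)+\cdot)-\tilde U(x,\tilde g(x)+\cdot)\|_{L^1(\R_+)}+\|\pw-\tilde p_{\rm w}\|_{L^1(0,x)}\\
\le C\big(\|U_0-\tilde U_0\|_{L^1(\R_+)}+\|g'-\tilde g'\|_{L^1(0,x)}\big).
\end{multline*}
\item[(ii)] The Euler flow and the small-disturbance flow satisfy
\begin{equation}\label{main}
\|(U^{\tau,K}-U^{0,K})(x,\cdot)\|_{L^1(g(x),\infty)}+\|\pw^{\tau,K}-\pw^{0,K}\|_{L^1(0,x)}\le C(b+\varepsilon)\,x\tau^2 .
\end{equation}
\item[(iii)] If $U_0=\underline U$ and $g(x)=bx$, the first term in \eqref{main} is at least $C^{-1}b\,x\tau^2$.
\end{enumerate}
\end{theorem}

Up to a constant rescaling, the setting of \cite{CKXZ} is the case $K=0$, with the further assumption that $U_0-\underline U$ and $g'$ are integrable. Theorem \ref{T1} requires no relation between the two small quantities $\theta$ and $M_\infty^{-1}$. The pressure drag on the part $0<x<X$ of the wall is $\rho_\infty u_\infty^2\tau^3\int_0^X\pw g'\dd x$, so \eqref{main} also gives the similarity law for the drag.

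For two solutions over the same wedge, with leading shocks $y=\varphi(x)$ and $y=\tilde\varphi(x)$, put
\[
\mathrm d_x(U,\tilde U)=|\varphi(x)-\tilde\varphi(x)|+\|(U-\tilde U)(x,\cdot)\|_{L^1(g(x),\max\{\varphi(x),\tilde\varphi(x)\})}+\|\pw-\tilde p_{\rm w}\|_{L^1(0,x)}.
\]

\begin{theorem}[Mach number independence]\label{T2}\
\begin{enumerate}
\item[(i)] In Theorem \ref{T1}, let $v_0\equiv0$ and $p_0\equiv1/\gamma$. For $K,\tilde K\in[1,\infty]$ and $\tau,\tilde\tau\in[0,\tau_0]$,
\[
\mathrm d_x(U^{\tau,K},U^{\tilde\tau,\tilde K})\le Cx\big(|\tau^2-\tilde\tau^2|+|K^{-2}-\tilde K^{-2}|\big).
\]
If $U_0=\underline U$ and $g(x)=x$, then $\mathrm d_x(U^{\tau,K},U^{0,\infty})\ge C^{-1}x(\tau^2+K^{-2})$.
\item[(ii)] Let $0<\theta<\arcsin(1/\gamma)$. Take $\tau=1$ in \eqref{scaling} and direct the $x$-axis along the unperturbed face of the wedge, so that the incoming state is
\[
U(0,y)=\big(1,\ \cos\theta-1,\ -\sin\theta,\ \gamma^{-1}M_\infty^{-2}\big).
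\]
There are $\varepsilon_\theta,M_\theta,C_\theta>0$, depending only on $(\gamma,\theta)$, with the following property. If $\|g'\|_{BV}\le\varepsilon_\theta$ and $M_\infty\in[M_\theta,\infty]$, the front tracking approximations converge to a global entropy solution $U_{M_\infty}$, and
\[
\mathrm d_x(U_{M_\infty},U_\infty)\le C_\theta\,xM_\infty^{-2}\qquad\text{for all }x>0 .
\]
For $g\equiv0$ the left side is at least $C_\theta^{-1}xM_\infty^{-2}$.
\end{enumerate}
\end{theorem}

The range of angles in (ii) is sharp: for $\theta\ge\arcsin(1/\gamma)$, there is no attached straight shock at any finite Mach number. Our last result shows that small variation of the slope is not needed when the wedge is smooth and turns slowly.

\begin{theorem}[Wedges of large variation]\label{T3}
Let $A>1$. There are $\varepsilon_1,\tau_1,C>0$, depending only on $(\gamma,A)$, such that the following holds. Let $U_0=\underline U$, let $g$ be smooth for $x>0$, and assume
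\begin{equation}\label{slow}
A^{-1}\le g'\le A,\qquad |(x\partial_x)^ng'|\le\varepsilon_1\quad(n=1,2,3).
\end{equation}
Then there is a family of global entropy solutions, indexed by $(\tau,c)\in[0,\tau_1]\times[0,1]$, each with a single shock $y=\varphi(x)$ and locally Lipschitz behind it. Any two members satisfy
\[
x^{-1}|\varphi(x)-\tilde\varphi(x)|+|U-\tilde U|(x,y)\le C\big(|\tau^2-\tilde\tau^2|+|c^2-\tilde c^2|\big)
\]
for $x>0$ and $g(x)<y<\min\{\varphi(x),\tilde\varphi(x)\}$.
\end{theorem}

An example is $g'(x)=2+\sin(\varepsilon_1\log x)$, which has infinite variation both at the vertex and at infinity. We do not treat arbitrary slopes of large variation, such as wedges with large corners. As in \cite{CKXZ}, uniqueness in Theorem \ref{T1} refers to limits of the approximation scheme.

Three difficulties arise in the proof of Theorem \ref{T1}. First, the $L^1$ error is reflected infinitely often between the wall and the shock. A reflection coefficient smaller than one controls the total variation, but not the $L^1$ norm, since each reflection stretches the waves. Lemma \ref{polar} shows that the required stronger inequality holds for every $\gamma$ and every shock strength. Second, the upstream system loses hyperbolicity at $K=\infty$. We therefore solve the upstream problem on its own slow scale, and treat the shock as a free boundary for the flow behind it. Third, the two solutions have different shocks. A transversality estimate shows that the waves between the shocks contribute only a small multiple of their distance.

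We work in streamline coordinates (cf.\ \cite{Wagner}) and use the functional of Bressan, Liu, and Yang \cite{BLY}. Weights adapted to a large shock go back to \cite{LT,ChenLi}, and related transversality estimates appear in \cite{HuKuang,CKXZ}. Different systems were compared by semigroup methods in \cite{BC,CCZ,CKXZ}. Here we apply the functional directly to solutions of two systems, and its dissipation on the boundaries controls the surface pressure and the shock slope.

In \S2 we construct approximate solutions, and in \S3 we compare them. Theorems \ref{T1} and \ref{T2} are proved in \S4, and Theorem \ref{T3} in \S5.

\section{Wave-Front Tracking Scheme in Streamline Coordinates}

\subsection{Streamline coordinates and elementary wave curves}
Label each streamline by its height $z$ at $x=0$, and let $y(x,z)$ be its height at $x$. Put $J=y_z$, $Z=(U,J)\in\R^5$, and $j=\rho(1+\mu u)J$. Since $y_x=w$, the problem becomes
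\begin{equation}\label{lag}
\partial_xH_\mu(Z)+\partial_zF_\mu(Z)=0,\qquad
\begin{cases}
H_\mu=(J,\ j,\ ju+pJ,\ jv,\ jB),\\
F_\mu=(-w,\ 0,\ -pw,\ p,\ 0),
\end{cases}
\end{equation}
for $x,z>0$, with $Z(0,z)=(U(0,z),1)$ and $w(x,0)=g'(x)$. Let $D_c$ act on $Z$ by fixing $J$, and let $E_c=\diag(1,1,c^2,c,c^2)$. Then, for every $c\ge0$,
\begin{equation}\label{inv}
H_\mu(D_cZ)=E_cH_{c^2\mu}(Z),\qquad F_\mu(D_cZ)=c\,E_cF_{c^2\mu}(Z).
\end{equation}

\begin{lemma}\label{back}
Let $Z\in L^\infty\cap BV_{\rm loc}$ be a weak solution of this problem, with $\rho$, $J$, and $1+\mu u$ bounded below by positive constants, $p\ge0$, and $\partial_x(jp\rho^{-\gamma})\ge0$. The substitution $y=g(x)+\int_0^zJ\dd z'$ turns it into an entropy solution $U$. For two such solutions and $0<L\le\infty$,
\begin{equation}\label{conv}
\|U(x,g(x)+\cdot)-\tilde U(x,\tilde g(x)+\cdot)\|_{L^1(0,L)}\le C\|(Z-\tilde Z)(x,\cdot)\|_{L^1(0,CL)},
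\end{equation}
where $C$ depends only on $\TV Z(x,\cdot)$ and the bounds for $J,\tilde J$.
\end{lemma}

\begin{proof}
The first equation in \eqref{lag} and the data give $y_x=w$ and $y(0,z)=z$. The substitution is thus bi-Lipschitz onto $\Omega$. For a test function $f$ and $\hat f(x,z)=f(x,y(x,z))$,
\[
\iint(\mathcal Wf_x+\mathcal Ff_y)\dd y\dd x=\iint\big(J\mathcal W\hat f_x+(\mathcal F-w\mathcal W)\hat f_z\big)\dd z\dd x .
\]
This vanishes by the last four equations in \eqref{lag}. The entropy inequality is transformed in the same way.

The labels $z,\tilde z$ of a point at height less than $L$ above the wall lie in $(0,CL)$, and differ by at most $d=C\|J-\tilde J\|_{L^1(0,CL)}$. Since $\int\TV(Z;[z-d,z+d])\dd z\le2d\TV Z$, we obtain \eqref{conv}.
\end{proof}

Call $(Z_*,\mu_*)$ a \emph{reference state} if $\rho,p,J>0$ and either $\mu_*=0$, or else $\mu_*=1$, $v=0$, and $M:=(1+u)/\sqrt{\gamma p/\rho}>1$. We recall the classical wave structure near such a state \cite{CF,Bressan}.

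The map $H_\mu$ is a local diffeomorphism. The characteristic slopes are $\lambda_1<\lambda_2=0<\lambda_3$, where $\lambda_2$ has multiplicity three and $w+J\lambda_{1,3}$ are the slopes of the Mach lines. Normalize the eigenvectors $r_1,r_3$ by $\nabla w\cdot r_i=1$. At the reference state,
\begin{equation}\label{eig}
\lambda_3=-\lambda_1=a,\qquad \nabla p\cdot r_3=-\nabla p\cdot r_1=I:=j(1+\mu u)a,\qquad\nabla\lambda_i\cdot r_i>0\quad(i=1,3).
\end{equation}
Indeed, if $\mu_*=0$, then $Ja=\sqrt{\gamma p/\rho}$ and $J\nabla\lambda_i\cdot r_i=\Gamma:=(\gamma+1)/2$. If $\mu_*=1$, then $Ja=(M^2-1)^{-1/2}$ and $J\nabla\lambda_i\cdot r_i=\Gamma M^4(M^2-1)^{-2}$.

For $i=1,3$, let $S_i(\sigma)Z$ be the Hugoniot curve and $T_i(\sigma)Z$ the Lax wave curve through a lower state $Z$. We parametrize both by the increment $\sigma$ of $w$. Shocks correspond to $\sigma<0$, and $T_i-S_i=O(|\sigma|^3)$. For $\sigma\in\R^3$, let $S_2(\sigma)=T_2(\sigma)$ add $\sigma$ to $(\rho,u,J)$ and fix $(p,w)$. These are the stationary contact discontinuities, and $r_2$ denotes the $5\times3$ matrix $\partial_\sigma S_2(0)$. All these maps depend smoothly on $\mu$.

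Small Riemann problems are solved by the implicit function theorem. If two waves $\sigma,\sigma'$ meet, the outgoing strength in each family differs from the total incoming strength in that family by $O(|\sigma||\sigma'|)$. The multiplicity of $\lambda_2$ plays no role here: the difference is a $C^2$ function that vanishes when $\sigma=0$ or $\sigma'=0$.

\subsection{The leading shock}
We denote upstream states by $Y$. We use two kinds of \emph{background}, for slender and for thick wedges:
\begin{itemize}
\item[(S)] $\mu_*=0$, $Y_*=(1,0,0,c^2/\gamma,1)$ with $c\ge0$, and wall slope $w_*=b>0$;
\item[(T)] $\mu_*=1$, $Y_*=(1,\cos\theta-1,-\sin\theta,0,1)$ with $0<\theta<\arcsin(1/\gamma)$, and $w_*=0$.
\end{itemize}
For a jump of slope $s$, the Rankine--Hugoniot relations of \eqref{lag} say that $w+sJ$ is continuous and that the relations of \eqref{euler} hold with slope $w+sJ$.

\begin{lemma}\label{polar}
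For each background there is a shock of slope $s_*\in(0,a)$, with upstream state $Y_*$, whose downstream state $Z_*$ is a reference state with $w=w_*$. The quantity $jp\rho^{-\gamma}$ increases strictly across it. Near this shock, the Rankine--Hugoniot relations are equivalent to
\[
\Psi(Z;Y,\mu):=(p,\rho,u,J)-\Pi(w;Y,\mu)=0,\qquad s=\Sigma(w;Y,\mu),
\]
with smooth functions $\Pi,\Sigma$. Let $P$ be the first component of $\Pi$, and put $\ell=s_*/a$ and $h=\partial_wP/I$ at the background. Then
\begin{equation}\label{key}
\ell<h<\frac1\ell,\qquad\text{and hence}\qquad R:=\frac{|1-h|}{1+h}<\frac{a-s_*}{a+s_*}.
\end{equation}
\end{lemma}

Here $R$ is the modulus of the classical reflection coefficient; see \cite{HP}.

\begin{proof}
We first compute along the explicit family of shocks with $(Y,\mu)=(Y_*,\mu_*)$.

\emph{Case} (S). For $s>c$ and $\zeta=c^2/s^2\in[0,1)$, the downstream state is
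\[
w=\frac{s(1-\zeta)}{\Gamma},\qquad p=\frac{c^2}{\gamma}+sw,\qquad J=\frac1\rho=\frac{\gamma-1+2\zeta}{\gamma+1},\qquad u=-sw .
\]
Thus $s_*$ is the positive root of $s^2-\Gamma bs-c^2=0$. We have $w_s=(1+\zeta)/\Gamma>0$, $p_s=2s/\Gamma$, and $I=a$. Therefore
\[
\ell^2=\frac{\gamma-1+2\zeta}{2\gamma-(\gamma-1)\zeta},\qquad h=\frac{2\ell}{1+\zeta}>\ell .
\]
The inequality $h\ell<1$ follows from
\[
1+\zeta-2\ell^2=\frac{(1-\zeta)(2+(\gamma-1)\zeta)}{2\gamma-(\gamma-1)\zeta}>0 .
\]

\emph{Case} (T). Let $\varrho=(\gamma-1)/(\gamma+1)$, and let the shock make an angle $\alpha$ with the stream. Behind it, $\rho=1/\varrho$ and $p=(1-\varrho)\sin^2\alpha$. The speed $q$ satisfies $q^2=\cos^2\alpha+\varrho^2\sin^2\alpha$, and the velocity makes the angle $\beta=\arctan(\varrho\tan\alpha)$ with the shock. With $m=\cos^2\alpha-\varrho\sin^2\alpha$,
\[
M^2-1=\frac{m}{\varrho(1+\varrho)\sin^2\alpha},\qquad \partial_\alpha(\alpha-\beta)=\frac{(1-\varrho)m}{q^2}.
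\]
So the deflection $\alpha-\beta$ increases, as long as $m>0$, from $0$ to its maximum $\arcsin\frac{1-\varrho}{1+\varrho}=\arcsin\frac1\gamma$. Choose $\alpha$ in this range with $\alpha-\beta=\theta$. Then $M>1$, $w_s>0$, and
\[
\ell=\tan\beta\sqrt{M^2-1},\qquad I=\frac{q^2}{\varrho\sqrt{M^2-1}},\qquad\partial_wP=\frac{2q^2\sin\alpha\cos\alpha}{m}.
\]
Hence $h/\ell=2\cos^2\alpha/m>1$ and $h\ell=2\varrho/(1+\varrho)<1$.

In both cases $0<\ell<1$, so $DF_{\mu_*}-s_*DH_{\mu_*}$ is invertible at $Z_*$. The implicit function theorem gives $Z$ as a smooth function of $(s,Y,\mu)$. This uses only the smoothness of $H_\mu,F_\mu$ near $Y_*$, and is valid when the upstream pressure vanishes. Since $w_s>0$, we may replace $s$ by $w$ as the parameter. Finally, $j$ is continuous, and the entropy increases because the shock is compressive.
\end{proof}

In the rest of \S\S2--3, all states and parameters lie within a small distance $\delta$ of their background values. Constants depend only on bounds for finitely many derivatives of the maps above, and on the gaps in \eqref{eig} and \eqref{key}. \emph{They can therefore be chosen uniformly on compact families of backgrounds.}

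Suppose that $\tilde Z-Z=\sum_i(r_i(Z_*)+O(\delta))q_i$, and let $d=|\Psi(\tilde Z;Y,\mu)-\Psi(Z;Y,\mu)|$. Up to $O(\delta|q|)$, the first component of the increment of $\Psi$ is $I(1-h)q_3-I(1+h)q_1$, and the other components are $q_2+O(|q_1|+|q_3|)$. Consequently
\begin{equation}\label{refl}
|q_1|\le(R+C\delta)|q_3|+Cd,\qquad |q_2|\le C|q_3|+Cd .
\end{equation}
The same computation shows that $(\sigma_1,\sigma_2)\mapsto\Psi(T_2(\sigma_2)T_1(\sigma_1)Z;Y,\mu)$ is locally invertible.

\subsection{The wave-front tracking algorithm}
We treat two problems together. In both, the wall datum $\omega(x)$ for $w$ is a step function with finitely many jumps, and $0<\eta\le\eta_0$, where $\eta_0$ is small.

\smallskip
\noindent\textbf{Problem Q} (quarter plane). The domain is $z>0$, and the reference state is $Z_*=(\underline U,1)$ with $\mu_*=0$, so that $a=1$. The initial datum $Z_0$ is a step function, $0\le\mu\le\eta_0$, and $\|Z_0-Z_*\|_{BV}+\|\omega\|_{BV}\le\eta$.

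\smallskip
\noindent\textbf{Problem L} (shock layer). A background (S) or (T) is given, and the domain is $0<z<\chi(x)$ with $\chi$ unknown and $\chi(0)=0$. We assume $|\mu-\mu_*|\le\eta$ and $\|\omega-w_*\|_{BV}\le\eta$. The upstream field $Y(x,z)$ is piecewise constant with $|Y-Y_*|\le\eta$. It jumps on finitely many segments or rays, all of slope less than $s_*-\delta$. For all polygonal curves $\chi,\tilde\chi$ issuing from the origin with slopes within $\delta$ of $s_*$, and all $X>0$, we assume
\begin{equation}\label{up}
\TV Y(\cdot,\chi(\cdot))\le\eta,\qquad
\int_0^X|Y(x,\chi(x))-Y(x,\tilde\chi(x))|\dd x\le\eta\sup_{[0,X]}|\chi-\tilde\chi| .
\end{equation}

\smallskip
We fix weights $\beta_0=\beta_1=1$ and $\beta_2,\beta_3\in(0,1)$, and a number $\Lambda>1$ with $\Lambda\beta_3<1$. For Problem L we use \eqref{key} to require also
\begin{equation}\label{beta}
R(a+s_*)<\beta_3(a-s_*),\qquad \Lambda R<\beta_3,
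\end{equation}
and then take $\beta_2$ small. Next $\delta$ is taken small, and $\eta_0$ is chosen last. Given an accuracy $\nu\in(0,\eta]$, choose $N$ with $\Lambda^{-N}\le\nu$.

We use the two Riemann solvers of \cite[Chapter 7]{Bressan}, reflected in $z$. The \emph{accurate} solver cuts each new rarefaction wave into fronts of strength at most $\nu$; it does not cut a wave in the family of an incoming front. The \emph{simplified} solver keeps the incoming physical strengths, adding them if the families agree. It closes the remaining gap by a non-physical front of slope $-\hat\lambda$, where $\hat\lambda$ is a fixed large number. Non-physical fronts form family $0$, and their strength is the size of their jump. Each front has a generation, which selects the solver (cf.\ \cite{Risebro,BJ}). The rules are as follows.

\begin{enumerate}
\item For Problem Q, start by solving the Riemann problems at the jumps of $Z_0$, and emit a $3$-wave from the origin so that $w=\omega(0+)$. For Problem L, start with the constant state for which $w=\omega(0+)$ and $\Psi=0$. Initial fronts have generation $1$.
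\item When fronts of generations $n,n'$ meet, use the accurate solver if $n,n'<N$, and the simplified solver otherwise. Continuing fronts keep their generations, and a merged front gets $\min\{n,n'\}$. Fronts of a new family get $\max\{n,n'\}+1$. Thus the non-physical fronts are those of generation $N+1$.
\item Call $w(x,0+)-\omega(x)$ and $\Psi(Z(x,\chi-);Y(x,\chi),\mu)$ the \emph{defects}. When $\omega$ or $Y(x,\chi(x))$ jumps, or a front of generation $n<N$ reaches a boundary, emit waves that keep the defect unchanged. The wall emits a $3$-wave, and the shock emits a $1$-wave and a $2$-wave. Rarefactions are cut as above. The new fronts have generation $1$ for a jump of the data, and $n+1$ for a reflection. Any other front that reaches a boundary is deleted.
\item Contacts have slope $0$, shocks their Rankine--Hugoniot slope, and rarefaction fronts the characteristic slope of their upper state. Also $\chi'=\Sigma(w;Y,\mu)$.
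\end{enumerate}

Each occurrence in (2) or (3) is an \emph{event}. As usual, after each event we perturb the nonzero slopes by at most $\nu$. We do this so that no two events occur at the same point, non-physical fronts stay parallel, and adjacent rarefaction fronts of one family diverge. The \emph{size} $|e|$ of an event $e$ is $|\sigma||\sigma'|$ for a meeting of two fronts, $|\sigma|$ for a front reaching a boundary, and the size of the jump for a jump of the data. At an event, the total strength of each family increases by at most $C|e|$.

\subsection{Uniform bounds for the approximate solutions}

\begin{proposition}\label{FT}
If $\eta_0$ is small, the algorithm defines $Z$ for all $x>0$, with finitely many events, and the following holds.
\begin{enumerate}
\item[(a)] The norm $\|Z(x,\cdot)-Z_*\|_{BV}$, the total strength of the fronts, and $\sum_e|e|$ are at most $C\eta$.
\item[(b)] The defects, the total strength of the non-physical fronts, and the strength of each rarefaction front are at most $C\nu$.
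\item[(c)] Let $z=\psi(x)$ be a polygonal curve. Suppose that $z_\alpha'-\psi'$ has a fixed sign and modulus at least $d>0$ for all fronts $z=z_\alpha(x)$ of family $k$. Then the $k$-fronts reaching the curve have total strength at most $C\eta$, and for every $r>0$,
\begin{equation}\label{trans}
\int\sum_{\alpha\text{ of family }k,\ |z_\alpha-\psi|\le r}|\sigma_\alpha|\dd x\le\frac{C\eta r}{d}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
1. Give a front of family $k$ and generation $n$ the mass $\hat\sigma=\beta_k\Lambda^n|\sigma|$, and let $\mathcal V$ be the total mass. Let $\mathcal Q$ be the sum of $\hat\sigma\hat\sigma'$ over the pairs in which the lower front has the larger family index, or both fronts belong to the same family $1$ or $3$.

Since $\max\{n,n'\}+1\le n+n'$, at a meeting of two fronts
\[
\Delta\mathcal V\le C\hat\sigma\hat\sigma',\qquad\Delta\mathcal Q\le(C\mathcal V-1)\hat\sigma\hat\sigma' .
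\]
A reflection at the wall preserves the strength, so $\Delta\mathcal V=-(1-\Lambda\beta_3)\hat\sigma$. For a reflection at the shock, \eqref{refl} with $d=0$ gives
\[
\Delta\mathcal V\le-\big(\beta_3-\Lambda R-C\delta-C\beta_2\big)\Lambda^n|\sigma|\le-C^{-1}\hat\sigma .
\]
For a deletion, $\Delta\mathcal V=-\hat\sigma$. In these three cases $\Delta\mathcal Q\le C\mathcal V\hat\sigma$.

Fix $C_1$ large and put $\mathcal G=\mathcal V+C_1\mathcal Q$. While $\mathcal V$ is small, $\mathcal G$ decreases by at least $C^{-1}\hat\sigma\hat\sigma'$ at a meeting, and by at least $C^{-1}\hat\sigma$ when a front reaches a boundary. At a jump of the data it increases by at most $C|e|$, and these jumps have total size at most $2\eta$. Hence $\mathcal G$ and its total decrease are at most $C\eta$.

This bounds the variation and $\sum|e|$. It also shows that the non-physical fronts present at any $x$, together with all deleted fronts, have total strength at most $C\eta\Lambda^{-N}$. Only deletions change the defects, so these are $O(\nu)$. In Problem Q the state at $z=\infty$ is constant. In Problem L the wall condition gives $w-w_*=O(\eta)$ everywhere, and then $\Psi=O(\nu)$ gives $Z-Z_*=O(\eta)$ at the shock. In both cases $|Z-Z_*|\le C\eta<\delta$, which closes the induction over the events.

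2. Follow each front through its interactions, letting a front of smaller generation survive in a merger. Two fronts then meet at most once, and each reaches a boundary at most once. There are finitely many fronts of generation $1$. Those of generation $n+1$ are created, at most $C/\nu$ at a time, by events involving only generations at most $n$. By induction on $n\le N$, the numbers of fronts and events are bounded.

3. Let $\zeta:\R\to[0,1]$ be monotone, oriented so that $\zeta(z_\alpha-\psi)$ does not increase along $k$-fronts. The sum $\sum|\sigma_\alpha|\zeta(z_\alpha-\psi)$ over the $k$-fronts lies in $[0,C\eta]$, and its upward jumps add up to at most $C\sum|e|$. Its total decrease is thus at most $C\eta$. A step function with $\zeta(0)=0$ gives the first part of (c). A function passing linearly between $0$ and $1$ on $[-r,r]$ gives \eqref{trans}.

4. Trace a rarefaction front back through incoming rarefaction fronts of its family, to a point where it was created with strength at most $\nu$. Meeting a shock of its own family, or a non-physical front, does not increase its strength. Meeting any other front $\sigma'$ multiplies it by at most $1+C|\sigma'|$. By (c), applied to the traced path, its strength is at most $\nu e^{C\eta}$.
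\end{proof}

\section{Comparison between the Approximate Solutions of Two Systems}

Let $Z,\tilde Z$ both be approximate solutions of Problem Q, or both of Problem L with the same background. Their data may differ, their accuracies are at most $\nu$, and their parameters are $\mu,\tilde\mu$. Put $\Delta=|\mu-\tilde\mu|$. Using the Hugoniot curves of the system with parameter $\mu$, define $q=(q_1,q_2,q_3)\in\R\times\R^3\times\R$ by
\[
\tilde Z=S_3(q_3)S_2(q_2)S_1(q_1)Z .
\]
Then $|q|$ is comparable to $|Z-\tilde Z|$. In this section, $\lambda_i$ denotes the Rankine--Hugoniot slope of the $i$th of these three jumps.

Following \cite{BLY}, let $A_i(x,z)$ be the total strength of the following physical fronts of $Z$ and $\tilde Z$:
\begin{itemize}
\item those of families $k>i$ below $z$, and those of families $k<i$ above $z$;
\item if $i\ne2$ and $q_i\ge0$, the $i$-fronts of $\tilde Z$ below $z$ and those of $Z$ above $z$;
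\item if $i\ne2$ and $q_i<0$, the $i$-fronts of $Z$ below $z$ and those of $\tilde Z$ above $z$.
\end{itemize}
In Problem L we include the fronts lying between $\chi$ and $\tilde\chi$. Set
\[
W_i=\beta_i+\kappa A_i+C_2\kappa\sum_{e\text{ after }x}|e|,
\]
where the sum runs over the events of both solutions. We fix $C_2$ so large that the weights do not increase at events. The constant $\kappa$ will be large. We then take $\eta_0$ so small that $\beta_i\le W_i\le\beta_i+\delta\le2$, and $\kappa|\sigma|\le\beta_3$ for every front.

\subsection{Comparison away from the boundaries}
For a front of slope $\dot z$, let $\pm$ denote values just above and below it, and put
\[
E_i=W_i^+|q_i^+|(\lambda_i^+-\dot z)-W_i^-|q_i^-|(\lambda_i^--\dot z).
\]
The next lemma is the estimate of \cite{BLY}, extended to two systems and a multiple eigenvalue. We give a proof by characteristic fluxes, in the spirit of \cite{HuLeFloch}.

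\begin{lemma}\label{local}
If $\kappa$ is large, then $\sum_iE_i\le C(\Delta+\nu)|\sigma|$ at a physical front of strength $\sigma$, and $\sum_iE_i\le C|\sigma|$ at a non-physical front.
\end{lemma}

\begin{proof}
1. Although $W_i$ depends on the sign of $q_i$, the product $W_i|q_i|$ is Lipschitz in $q_i$. For a fixed sign, $W_i$ is continuous across a non-physical front, which proves the second claim. It jumps by at most $\kappa|\sigma|$ across a physical front.

At a physical $k$-front, the upper state differs from the image of the lower state under $S_k(\sigma)$ by $O((\Delta+\nu)|\sigma|)$. Its slope differs from the corresponding Rankine--Hugoniot slope by $O(\Delta+\nu)$. At the cost of an admissible error, we may thus assume that the front is an exact Rankine--Hugoniot jump for the parameter $\mu$. In the rest of the proof, $C$ is independent of $\kappa$.

2. Write the increment of $H_\mu$ across the $i$th Hugoniot jump as $\mathbf r_iq_i$. The $5\times5$ matrix $(\mathbf r_1,\mathbf r_2,\mathbf r_3)$ can be taken smooth in $(Z,q)$, and it is invertible. With $\phi_i^\pm=(\lambda_i^\pm-\dot z)q_i^\pm$,
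\[
\sum_i\mathbf r_i^\pm\phi_i^\pm=\big(F_\mu(\tilde Z)-F_\mu(Z)-\dot z\,(H_\mu(\tilde Z)-H_\mu(Z))\big)^\pm .
\]
The right side is the same for both signs. Since $\mathbf r_i^+-\mathbf r_i^-=O(|\sigma|)$, we obtain
\begin{equation}\label{flux}
|\phi_i^+-\phi_i^-|\le C|\sigma||\phi|,\qquad\text{where }|\phi|:=\sum_l|\phi_l^+| .
\end{equation}
We claim that, for each $i$,
\begin{equation}\label{claim}
E_i\le-\kappa|\sigma||\phi_i^+|+C(1+\kappa\delta)|\sigma||\phi|+C\nu|\sigma| .
\end{equation}
Summation proves the lemma when $\delta$ is small and $\kappa$ is large.

3. Let $i\ne k$. Then $|\lambda_i^\pm-\dot z|\ge C^{-1}$ and
\[
E_i=\sgn(i-k)\big(W_i^+|\phi_i^+|-W_i^-|\phi_i^-|\big).
\]
We count $0$ as positive. If $i=2$, or if $q_i^\pm$ have the same sign, then $W_i^+-W_i^-=-\sgn(i-k)\kappa|\sigma|$, and \eqref{claim} follows from \eqref{flux}. Otherwise $|\phi_i^+|+|\phi_i^-|=|\phi_i^+-\phi_i^-|$, and \eqref{claim} follows from \eqref{flux} and $\kappa|\sigma|\le1$. If $i=k=2$, then $\phi_2^\pm=0$ and $E_2=0$.

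4. Let $i=k\in\{1,3\}$. Put $\iota=1$ for a front of $\tilde Z$, and $\iota=-1$ for a front of $Z$. Then $q_k^+-q_k^-=\iota\sigma(1+O(\delta))$.

The quantity $\lambda_k^+-\dot z$ is a smooth function of $(Z^-,q^-,\sigma)$ that vanishes when $q^-=0$. A Hugoniot slope equals the mean of the two characteristic slopes up to second order. Hence, at the reference state, the derivative of this function in $q_k^-$ is $-\frac\iota2\nabla\lambda_k\cdot r_k$. Moreover, $|q_l^-|\le C|\phi_l^-|\le C|\phi|$ for $l\ne k$. It follows that
\begin{equation}\label{sign}
\iota\phi_k^+=-\Theta\,q_k^-q_k^++O(|q_k^+||\phi|)\qquad\text{with }0<\Theta\le C .
\end{equation}
By \eqref{flux},
\[
E_k\le G\phi_k^++C|\sigma||\phi|,\qquad G=W_k^+\sgn q_k^+-W_k^-\sgn q_k^- .
\]
If $q_k^\pm$ have the same sign, then $G=\iota\kappa|\sigma|$, and \eqref{sign} gives $\iota\phi_k^+\le-|\phi_k^+|+C\delta|\phi|$. This proves \eqref{claim}.

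If the signs differ, then $|q_k^\pm|\le2|\sigma|$ and $G=\iota(W_k^++W_k^-)\sgn\sigma$. For $\sigma<0$, \eqref{sign} gives $G\phi_k^+\le-2\beta_k|\phi_k^+|+C|\sigma||\phi|$. For $\sigma>0$, we have $\sigma\le C\nu$, and \eqref{sign} gives $|\phi_k^+|\le C\sigma(\nu+|\phi|)$. In both cases \eqref{claim} follows, since $\kappa|\sigma|\le\beta_k$.
\end{proof}

\subsection{Comparison with the boundaries}
In Problem Q, the slopes of all fronts and all the $\lambda_i$ are at most $\lambda^*:=1+C(\eta+\mu+\tilde\mu)$.

\begin{proposition}\label{comp}
Let $X>0$.
\begin{enumerate}
\item[(i)] For Problem {\rm Q} and $L>0$, put
\[
\mathcal D=\|Z_0-\tilde Z_0\|_{L^1(0,L+\hat\lambda X)}+\|\omega-\tilde\omega\|_{L^1(0,X)}+(\eta\Delta+\nu)X .
\]
Then
\begin{equation}\label{Q1}
\|(Z-\tilde Z)(X,\cdot)\|_{L^1(0,L)}+\int_0^X|p-\tilde p|(x,0+)\dd x\le C\mathcal D .
\end{equation}
If $\psi$ is polygonal, with $\psi(0)=0$, $\psi(X)\le L$, and $\psi'\ge\lambda^*+d$ for some $d>0$, then
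\begin{equation}\label{Q2}
d\int_0^X|Z-\tilde Z|(x,\psi(x))\dd x\le C\mathcal D .
\end{equation}
\item[(ii)] For Problem {\rm L}, with $\check\chi=\min\{\chi,\tilde\chi\}$,
\begin{multline}\label{L1}
\|(Z-\tilde Z)(X,\cdot)\|_{L^1(0,\check\chi(X))}+\int_0^X\big(|p-\tilde p|(x,0+)+|\chi'-\tilde\chi'|\big)\dd x\\
\le C\Big(\|\omega-\tilde\omega\|_{L^1(0,X)}+\int_0^X|Y-\tilde Y|(x,\chi(x))\dd x+(\Delta+\nu)X\Big).
\end{multline}
\end{enumerate}
\end{proposition}

\begin{proof}
1. For polygonal curves $\psi_0\le\psi_1$ in the common domain, let
\[
\Phi(x)=\sum_i\int_{\psi_0(x)}^{\psi_1(x)}W_i|q_i|\dd z,\qquad
\mathcal B(\psi)=\sum_iW_i|q_i|(\lambda_i-\psi')\Big|_{z=\psi(x)},
\]
with traces taken from inside. The function $\Phi$ does not increase at events. Between events, $W_i|q_i|\lambda_i$ is constant between consecutive fronts, so $\Phi'$ equals $\mathcal B(\psi_0)-\mathcal B(\psi_1)$ plus the sum of all the $E_i$. Lemma \ref{local} and Proposition \ref{FT} give
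\begin{equation}\label{dPhi}
\Phi'\le\mathcal B(\psi_0)-\mathcal B(\psi_1)+C(\eta\Delta+\nu).
\end{equation}

2. On the wall, $q_1+q_3$ is exactly the difference of the values of $w$, both computed with the parameter $\mu$. Hence
\[
|q_1+q_3|\le|\omega-\tilde\omega|+C\nu+C|\tilde v|\Delta .
\]
Also $|p-\tilde p|\le C(|q_1|+|q_3|)$. Since $\lambda_2=0$ and $\beta_3<1$,
\begin{equation}\label{wall}
\mathcal B(0)\le-(a-C\delta)|q_1|+(a\beta_3+C\delta)|q_3|\le-C^{-1}|p-\tilde p|+C|q_1+q_3| .
\end{equation}

3. For Problem Q, take $\psi_1=L+\hat\lambda(X-x)$, so that $\mathcal B(\psi_1)\ge0$. With $\psi_0=0$ and $|\tilde v|\le C\eta$, integration of \eqref{dPhi} gives \eqref{Q1}. With $\psi_0=\psi$, we have $\mathcal B(\psi)\le-C^{-1}d|q|$, which gives \eqref{Q2}.

4. For Problem L, take $\psi_0=0$ and $\psi_1=\check\chi$. Put
\[
\mathcal R(x)=\Delta+\nu+|Y(x,\chi)-\tilde Y(x,\tilde\chi)|+\sum_{z_\alpha>\check\chi}|\sigma_\alpha|,
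\]
where the sum runs over the fronts of $Z$ and $\tilde Z$. By Proposition \ref{FT}(b), the traces of both solutions on $\check\chi$ satisfy $|\Psi(\,\cdot\,;Y(x,\chi),\mu)|\le C\mathcal R$. Thus \eqref{refl} applies with $d\le C\mathcal R$. By \eqref{beta} and the smallness of $\beta_2$ and $\delta$,
\[
-\mathcal B(\check\chi)\le\big(R(a+s_*)-\beta_3(a-s_*)+C\beta_2+C\delta\big)|q_3|+C\mathcal R\le-C^{-1}|q|+C\mathcal R .
\]
The rule for the shock slope gives $|\chi'-\tilde\chi'|\le C(|q|+\mathcal R)$. Since $\Phi(0)=0$, \eqref{dPhi} and \eqref{wall} bound the left side of \eqref{L1} by $C\|\omega-\tilde\omega\|_{L^1(0,X)}+C\int_0^X\mathcal R\dd x$.

Let $r=\int_0^X|\chi'-\tilde\chi'|\dd x\ge\sup_{[0,X]}|\chi-\tilde\chi|$. All four families are transversal to $\check\chi$, because $0<s_*<a$. By \eqref{trans}, and \eqref{up} for $\tilde Y$,
\[
\int_0^X\mathcal R\dd x\le(\Delta+\nu)X+\int_0^X|Y-\tilde Y|(x,\chi(x))\dd x+C\eta r .
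\]
For small $\eta_0$, the last term is absorbed by the left side of \eqref{L1}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}] There are four steps.

1. \emph{The approximations.} For $\nu\le\varepsilon$, approximate $(U_0,1)$ and $g'$ uniformly within $\nu$ by step functions $Z_0$ and $\omega$, obtained by sampling. They still satisfy \eqref{A}. Let $K_0\in(0,1)$ be half the constant $\eta_0$ of Problem Q. If $K\le K_0$, then $c=1$, and we solve Problem Q with $\eta=b+\varepsilon$.

For $K\in[K_0,\infty]$, the backgrounds (S) form a compact family. Since $s_*^2-c^2=\Gamma bs_*$, we have $s_*-c\ge3d_0$ for some $d_0=d_0(\gamma)>0$. Fix the constants of Problem L uniformly on this family, with $\delta\le d_0$. The numbers $\varepsilon_0,\tau_0$ are chosen small after that.

For $K>K_0$, let $Z'$ solve Problem Q with parameter $c^2\mu$, initial datum $Z_0$, wall datum $0$, and $\eta=\varepsilon$. Define
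\[
Y(x,z)=D_cZ'(cx,z).
\]
Then $|Y-Y_*|\le C\varepsilon$. Suppose $c>0$, and let $|\chi'-s_*|\le\delta$. The curve $\psi(x')=\chi(x'/c)$ satisfies
\begin{equation}\label{steep}
\psi'\ge\lambda^*+d_0/c,
\end{equation}
because $\lambda^*\le1+C(\varepsilon_0+\tau_0^2)$. Apply Proposition \ref{FT}(c) to $Z'$ with $d=d_0/c$. The factor $c$ gained in \eqref{trans} cancels the factor $1/c$ in $\mathrm dx=\mathrm dx'/c$. Thus \eqref{up} holds with $C\varepsilon$ in place of $\eta$, uniformly in $c$. If $c=0$, then $Y=D_0Z_0(z)$, and \eqref{up} is immediate.

We solve Problem L with this upstream field, and extend its solution by $Y$ for $z>\chi(x)$.

2. \emph{Comparison.} Consider two such approximations with the same $K$ and accuracies at most $\nu$. For $L\ge CX$, we claim that
\begin{multline}\label{all}
\|(Z-\tilde Z)(X,\cdot)\|_{L^1(0,L)}+\int_0^X|p-\tilde p|(x,0+)\dd x\\
\le C\big(\|U_0-\tilde U_0\|_{L^1}+\|g'-\tilde g'\|_{L^1(0,X)}+(b+\varepsilon)|\mu-\tilde\mu|X+\nu L\big).
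\end{multline}
For $K\le K_0$ this is \eqref{Q1}. For $K_0<K<\infty$, \eqref{Q2} and \eqref{steep} give
\begin{align*}
\int_0^X|Y-\tilde Y|(x,\chi(x))\dd x&\le\frac1c\int_0^{cX}|Z'-\tilde Z'|(x',\psi(x'))\dd x'\\
&\le C\big(\|U_0-\tilde U_0\|_{L^1}+|\mu-\tilde\mu|X+\nu L\big).
\end{align*}
For $K=\infty$ the same bound follows by substituting $z=\chi(x)$. Now \eqref{L1} controls the wall pressure, the region below both shocks, and the width of the region between them. Estimate \eqref{Q1} for $Z',\tilde Z'$ controls the region above both shocks. Since $b\ge K_0$, we obtain \eqref{all}.

3. \emph{The limit.} For fixed data and $\mu$, \eqref{all} shows that the approximations converge in $L^1_{\rm loc}$, locally uniformly in $x$, as $\nu\to0$. The limit $Z$ is independent of the choices made in the algorithm. For $K>K_0$, the shocks converge by \eqref{L1}. The approximations have variation at most $C(b+\varepsilon)$, and are uniformly Lipschitz in $x$ with values in $L^1_{\rm loc}$. Hence the same holds for $Z$, and $Z$ takes its initial values.

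The error in the Rankine--Hugoniot relations is $O(\nu|\sigma|)$ at a physical front, $O(|\sigma|)$ at a non-physical front, and $O(\nu)$ at the leading shock. By \eqref{inv}, this also holds for the fronts of $Y$. The total error is $O(\nu)$ per unit length, so $Z$ solves \eqref{lag}. Along a streamline, $jp\rho^{-\gamma}$ is constant across rarefaction fronts and does not decrease across shocks. Non-physical fronts contribute $O(\nu)$. Thus $\partial_x(jp\rho^{-\gamma})\ge0$ in the limit.

The pair $(p,w)$ jumps only across the families $0,1,3$, which are transversal to the wall. By \eqref{trans} with $\psi=0$, the approximations satisfy
\[
\int_{x_0}^X|(p,w)(x,z)-(p,w)(x,0+)|\dd x\le Cz\qquad\text{for }0<z<x_0/C .
\]
Their wall values therefore converge in $L^1_{\rm loc}$ to the traces of the limit. In particular $w(x,0+)=g'(x)$ almost everywhere. Let $\nu\to0$ and then $L\to\infty$ in \eqref{all}. Lemma \ref{back} gives (i) and (ii).

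4. \emph{Optimality.} Let $U_0=\underline U$ and $g=bx$ with $b>0$. The solution consists of a single shock $y=z=sx$. The Rankine--Hugoniot relations for \eqref{lag} give $-u=p-c^2/\gamma=sv$ behind it. The wall condition then gives $v=b/(1+\mu bs)$. Comparison with the pressure jump across an oblique shock of physical slope $\tau s$ yields
\[
G(s,\mu,c^2):=\frac{s^2}{1+\mu s^2}-c^2-\frac{\Gamma bs}{1+\mu bs}=0 .
\]
At $\mu=0$ we have $1\le\max\{c,\Gamma b\}\le s\le1+\Gamma$, and
\[
G_s=2s-\Gamma b\ge1,\qquad G_\mu=-s^2(s^2-\Gamma b^2)\le-(1-\Gamma^{-1}),\qquad G_{c^2}=-1 .
\]
Hence, for small $\tau_0$ and uniformly in $K$,
\begin{equation}\label{lower}
\partial_\mu s\ge C^{-1},\qquad\partial_{c^2}s\ge C^{-1}.
\end{equation}
The shocks of $U^{\tau,K}$ and $U^{0,K}$ are thus at distance at least $C^{-1}x\tau^2$. Between them, the values of $v$ differ by at least $b/2$. This proves (iii).
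\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) All jumps of $Z_0$ are contacts, so $Y=D_cZ_0(z)$. The upstream streamlines are horizontal, whence $\varphi=\chi$. Since $v_0=0$, we have $|Y-\tilde Y|\le C|c^2-\tilde c^2|$.

If $|c-\tilde c|$ is less than a small constant depending on $\gamma$, both approximations solve Problem L for the same background. Then \eqref{L1} gives in the limit, for any fixed $C_3$,
\[
|\chi-\tilde\chi|(x)+\|(Z-\tilde Z)(x,\cdot)\|_{L^1(0,C_3x)}+\|\pw-\tilde p_{\rm w}\|_{L^1(0,x)}\le Cx\big(|\mu-\tilde\mu|+|c^2-\tilde c^2|\big).
\]
The restriction on $|c-\tilde c|$ is removed by subdividing the interval between $c$ and $\tilde c$. Now \eqref{conv} gives the upper bound, and \eqref{lower} gives the lower bound.

(ii) Solve Problem L for the background (T), with the constant upstream field
\[
Y=Y_*+(0,0,0,\gamma^{-1}M_\infty^{-2},0).
\]
Convergence follows from \eqref{L1}, and Step 3 above shows that the limit is an entropy solution. Here $\varphi=\chi-x\tan\theta$, so \eqref{L1} and \eqref{conv} give the upper bound.

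In the notation of Lemma \ref{polar}, a straight shock at angle $\alpha$ deflects the stream by
\[
\alpha-\arctan\Big(\Big(\varrho+\frac{1}{\Gamma M_\infty^2\sin^2\alpha}\Big)\tan\alpha\Big).
\]
At the background, this has positive derivative in $\alpha$ and negative derivative in $M_\infty^{-2}$. So, at fixed deflection $\theta$, the shock angle has positive derivative in $M_\infty^{-2}$. This proves the lower bound. The formula also shows that every deflection at a finite Mach number is less than $\arcsin(1/\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The entropy may now have infinite variation near the wall. We therefore use energy estimates, and differentiate only along rays through the vertex. Constants in this section depend only on $(\gamma,A)$.

\subsection{Reduction to a fixed domain}
Let $P(w)$ and $\Sigma(w)$ be the functions of Lemma \ref{polar} for the uniform stream. They are smooth in $(w,\mu,c^2)$ for $w\in[1/(2A),2A]$, $c\in[0,1]$, and small $\mu$. Label each streamline by the abscissa $r$ at which it crosses the shock, so that $z=\chi(r)$. The layer becomes $0<r<x$. Put $V=(p,w)$ and $\xi(r)=w(r,r)$. Then $\chi'=\Sigma(\xi)$.

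In the layer, $j=1$, $B=c^2/(\gamma-1)$, and the entropy on a streamline is determined by $\xi(r)$. These relations express $Z$ as a smooth function of $(V,\xi,\mu,c^2)$. At fixed entropy, $\mathrm dB=0$ reads
\begin{equation}\label{bern}
\mathrm du+w\dd v+J\dd p=0,\qquad\text{that is,}\qquad \mathrm d(u+wv)=-J\dd p+v\dd w .
\end{equation}
By \eqref{bern}, the equations $J_x=w_z$ and $v_x+p_z=0$ imply the third equation of \eqref{lag}. The problem therefore reduces to
\begin{equation}\label{sym}
\mathbb AV_x+\mathbb JV_r=0,\qquad w=g'\ \text{ on }r=0,\qquad p=P(w)\ \text{ on }r=x,
\end{equation}
where
\[
\mathbb A=\Sigma(\xi)\frac{\partial(-J,v)}{\partial(p,w)},\qquad\mathbb J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The matrix $\mathbb A$ is symmetric by \eqref{bern}. For $\mu=0$ it equals $\Sigma(\xi)\diag(1/(\gamma p\rho),1)$, so it is positive definite on compact sets for small $\mu$.

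\subsection{A linear estimate}
Work in $0<r<x\le X$. Let $D=x\partial_x+r\partial_r$. This field is tangent to both boundaries and commutes with $x\partial_x$ and $x\partial_r$. Put $\mathcal L=x(\mathbb A\partial_x+\mathbb J\partial_r)$, $f^\sharp(r)=f(r,r)$, and
\[
\|f\|_*^2=\sup_{0<x\le X}\frac1x\int_0^x|f|^2\dd r,\qquad[f]=\|f\|_\infty+\|x\nabla f\|_*+\|(Df)^\sharp\|_* .
\]
Finally, let $\mathcal N=\|x\nabla V\|_\infty+[DV]$.

\begin{lemma}\label{lin}
Let $V$ be a smooth solution of \eqref{sym}, with $A^{-1}\le g'\le A$, and let $\mathcal N$ and $\mu$ be small. Let $f=(f_1,f_2)$ be smooth, and constant for small $x$. Put $\alpha=f_2|_{r=0}$ and $\beta=(f_1-P'(\xi)f_2)^\sharp$. Then, with $C$ independent of $X$,
\begin{gather}
|x\nabla f|\le C(|Df|+|\mathcal Lf|),\label{normal}\\
[f]\le C\Big(\|\mathcal Lf\|_*+\|D\mathcal Lf\|_*+\sum_{n=0}^2\|D^n\alpha\|_\infty+\sum_{n=0}^1\|D^n\beta\|_\infty\Big).\label{energy}
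\end{gather}
\end{lemma}

\begin{proof}
We have $|\xi(x)-g'(x)|\le\mathcal N$ and $|V(x,r)-V(x,x)|\le\mathcal N$. So the arguments of $\mathbb A$ stay in a fixed compact set. Since $|r\xi'|\le\mathcal N$,
\[
|\mathbb A(x,r)-\mathbb A(x,x)|\le C\mathcal N\big(1+\log(x/r)\big).
\]
Let $s,a,\ell,h$ belong to the background (S) with $b=\xi(x)$. Then $\mathbb A(x,x)=\diag(s/a^2,s)+O(\mu)$, and
\[
\det\Big(\mathbb J-\frac rx\mathbb A\Big)=\frac{r^2\ell^2}{x^2}-1+O(\mathcal N+\mu)\le-C^{-1}.
\]
The identity $\mathcal L=\mathbb AD+(\mathbb J-\frac rx\mathbb A)x\partial_r$ now gives \eqref{normal}.

Suppose first that $\alpha=0$. Then
\[
\frac{\mathrm d}{\mathrm dx}\int_0^x\tfrac12\mathbb Af\cdot f\dd r=\big(\tfrac12\mathbb Af\cdot f-f_1f_2\big)^\sharp(x)+\frac1x\int_0^x\big(f\cdot\mathcal Lf+\tfrac12x\mathbb A_xf\cdot f\big)\dd r .
\]
For $\mu=0$ and $\beta=0$, the boundary term equals $\frac12ah(\ell h+\ell/h-2)f_2^2$. Its coefficient is negative by \eqref{key}. In general the boundary term is thus at most $-C^{-1}|f^\sharp|^2+C\beta^2$. Integrate from $0$ to $x$, divide by $x$, and take the supremum. The term containing $|x\mathbb A_x|\le C\mathcal N$ is absorbed. For general $\alpha$ we subtract $(0,\alpha(x))$ from $f$, and obtain
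\[
\|f\|_*+\|f^\sharp\|_*\le C\big(\|\mathcal Lf\|_*+\|\alpha\|_\infty+\|D\alpha\|_\infty+\|\beta\|_\infty\big).
\]

Apply this also to $Df$. We have $\mathcal LDf=D\mathcal Lf-(D\mathbb A)xf_x$, and the boundary data are $D\alpha$ and $D\beta+P''(\xi)(D\xi)f_2^\sharp$. The additional terms contribute at most $C\mathcal N[f]$. Using \eqref{normal} and $\|f\|_\infty\le\|f\|_*+\|xf_r\|_*$, we absorb them and obtain \eqref{energy}.
\end{proof}

\subsection{Global existence and comparison}

\begin{proof}[Proof of Theorem \ref{T3}]
1. Assume first that $g'$ is constant for small $x$, and start with the constant solution there. We use the classical theory of one-dimensional mixed problems \cite{LiYu}. A smooth strictly hyperbolic system, with smooth compatible data and non-characteristic boundary conditions that determine the incoming variables, has a smooth local solution. The solution continues as long as it is bounded in $C^1$ and stays in a compact set where these conditions hold.

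By finite propagation speed, the two boundaries can be examined separately. Near the wall, $\xi$ is constant, and \eqref{sym} is a non-characteristic problem for $V$. Near $r=x$ we add the equation $\xi_x=0$ and the boundary condition $\xi=w$. The characteristic slopes there are $0$ and $\pm\ell^{-1}+O(\mu)$, while the boundary has slope $1$. The two boundary conditions determine the two incoming variables, since $h\ne-1$.

Apply Lemma \ref{lin} to $f=DV$. Here $\mathcal Lf=-(D\mathbb A)xV_x$, $\alpha=Dg'$, and $\beta=0$. Since $D^n\xi=(D^nw)^\sharp$, we have $\|D\mathbb A\|_\infty+\|D^2\mathbb A\|_*\le C\mathcal N$. Hence $\|\mathcal Lf\|_*+\|D\mathcal Lf\|_*\le C\mathcal N^2$. Together with \eqref{normal} for $V$, this yields
\[
\mathcal N\le C(\varepsilon_1+\mathcal N^2).
\]
The quantity $\mathcal N$ is continuous in $X$ and vanishes for small $X$. Thus $\mathcal N\le C\varepsilon_1$ as long as the solution exists, and the solution is global.

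2. Let $\tilde V$ correspond to the same wedge and to $(\tilde\mu,\tilde c)$. Put $f=\tilde V-V$ and $\Delta=|\mu-\tilde\mu|+|c^2-\tilde c^2|$. Then
\[
\mathcal Lf=(\mathbb A-\tilde{\mathbb A})x\tilde V_x,\qquad
\|\mathbb A-\tilde{\mathbb A}\|_\infty+\|D(\mathbb A-\tilde{\mathbb A})\|_*\le C([f]+\Delta).
\]
By Step 1, $\|\mathcal Lf\|_*+\|D\mathcal Lf\|_*\le C\varepsilon_1([f]+\Delta)$. The boundary data are $\alpha=0$ and
\[
\beta=\tilde P(\tilde\xi)-P(\xi)-P'(\xi)(\tilde\xi-\xi).
\]
Since $\tilde\xi-\xi$, $D\xi$, and $D\tilde\xi$ are all $O(\varepsilon_1)$, we have $|\beta|+|D\beta|\le C\Delta+C\varepsilon_1[f]$. So \eqref{energy} gives $[f]\le C\Delta$ for every $X$. In particular
\begin{equation}\label{point}
|Z-\tilde Z|(x,r)+|\chi'-\tilde\chi'|(r)\le C\Delta .
\end{equation}

3. For general $g$, choose a smooth function $\zeta$ with $\zeta(t)=0$ for $t\le-1$ and $\zeta(t)=t$ for $t\ge1$. The slopes
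\[
g_n'(x)=g'\big(\exp(\zeta(\log x+n)-n)\big)
\]
are constant near $0$, equal $g'$ for $x\ge e^{1-n}$, and satisfy \eqref{slow} with $C\varepsilon_1$ in place of $\varepsilon_1$. By Steps 1 and 2, the functions $V_n$ are uniformly Lipschitz in $(x,r,\mu,c^2)$ away from $x=0$. A subsequence converges locally uniformly, for all parameters at once. The limit solves \eqref{sym} and satisfies \eqref{point} and $|rZ_r|\le C$. Extended by the uniform stream, it gives an entropy solution by Lemma \ref{back}, with $\varphi=\chi$.

Finally, $y-g(x)=\int_0^rJ\,\Sigma(\xi)\dd r'$. For two solutions, the integrands are bounded above and below by positive constants, and differ by $O(\Delta)$. The two labels $r,\tilde r$ of a point lying in both layers therefore satisfy $|\log(r/\tilde r)|\le C\Delta$. Combining this with $|rZ_r|\le C$ and \eqref{point} completes the proof.
\end{proof}

\end{document}
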